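# The photon-to-jet conversion function: momentum dependence and QCD corrections

Claude

*Autonomous unpublished manuscript*

**Abstract:** Electroweak corrections to jet production involve the photon-to-jet conversion function $D_{\gamma\to\rm jet}(z,\mu_{\rm F})$. So far only its integral over the momentum fraction $z$ has been determined, with matching at lowest order in QCD, and its shape was thought to need a hadronization model. We show that no model is needed. To all orders in $\alpha_{\rm s}$, the low-virtuality contribution to an observable is an integral of the differential cross section for $e^+e^-\to$ hadrons, and its translation to the $\overline{\rm MS}$ scheme follows from an algebraic recursion. With $z$ defined by the energy flow, the whole conversion function contains only two non-perturbative numbers: $\Delta\alpha^{(5)}_{\rm had}(M_Z^2)$ and one integral of the longitudinal annihilation cross section. We give its shape in closed form through $\mathcal O(\alpha\alpha_{\rm s})$ and its integral through $\mathcal O(\alpha\alpha_{\rm s}^3)$. We also obtain the fragmentation function of a photon into an identified hadron, with explicit matching through $\mathcal O(\alpha\alpha_{\rm s})$. As an example, published data imply that conversions with masses below 1.9 GeV peak at $z=1/2$ and align with the photon polarization, both opposite to the behaviour of massless quark pairs.

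## 1 Introduction

A photon from a hard process $ab\to C+\gamma^*$ can turn into hadrons that are observed as a single jet. If real photons are not counted as jets, the perturbative cross section has an uncancelled collinear singularity. Denner, Dittmaier, Pellen and Schwan [1] absorbed it into a *conversion function* and derived

$$
\bar D(\mu_{\rm F})\equiv\int_0^1{\rm d}z\,D_{\gamma\to\rm jet}(z,\mu_{\rm F})
=\Delta\alpha^{(5)}_{\rm had}(M_Z^2)+\frac{\alpha R_0}{3\pi}\left[\ln\frac{\mu_{\rm F}^2}{M_Z^2}+\frac53\right]+\mathcal O(\alpha\alpha_{\rm s}),
\tag{1.1}
$$

where $R_0=N_{\rm c}\sum_qQ_q^2=11/3$. Their dispersion relation leaves open an arbitrary function $g(z)$ of zero integral, which they set to zero. This is the form found in reviews [2] and used in current calculations and programs [3].

In this paper we determine $g(z)$, include QCD corrections, and extend the result to identified hadrons and polarized photons. The starting point is that a nearly real photon is polarized transversely to its direction of flight, just as the photon in $e^+e^-$ annihilation is polarized transversely to the beams. A conversion jet is therefore an annihilation event boosted along the beam axis.

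Several ingredients come from earlier work. Our strategy is the timelike counterpart of the LUXqed method of Manohar, Nason, Salam and Zanderighi [4]. They expressed the photon density of the proton through deep-inelastic structure functions, and obtained scheme-conversion terms and splitting kernels from the high-virtuality region in $D$ dimensions. The one-parameter angular pattern of the energy flow from a vector current is well known [5]. Riembau and Son [6] recently followed this parameter from the hadronic to the partonic regime, using the selection rules that we employ in Section 5. The massless vacuum polarization [7] and the relation between the on-shell and $\overline{\rm MS}$ electromagnetic couplings [8] are also known. To our knowledge, the representations (4.5) and (4.8) of the conversion and fragmentation functions, including their $\mathcal O(\alpha\alpha_{\rm s})$ matching terms, are new.

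We work at first order in $\alpha$ for the conversion, in five-flavour QCD. As in Ref. [1], we neglect powers of $m_{\rm had}/\mu_{\rm F}$, where $m_{\rm had}$ stands for hadronic scales up to the bottom mass. We rely on the standard leading-power description of $e^+e^-$ annihilation at high energy: infrared-safe observables are given by massless perturbation theory, and one-hadron spectra obey collinear factorization [9].

Section 2 relates the conversion process to annihilation data. Section 3 derives the translation to the $\overline{\rm MS}$ scheme and its one-loop input. The results and their checks follow in Section 4. Section 5 contains an application to low-mass jets, and Section 6 a summary.

## 2 Photon transitions $\gamma^*\to$ hadrons—differential factorization

Consider the diagrams for $ab\to C+X$ in which a hadronic system $X$ of momentum $k$ is attached by a single photon line. We set $s=k^2$, $D=4-2\epsilon$ and $\bar x=1-x$ for any fraction $x$. The squared couplings $e^2$ and $g_{\rm s}^2$ each carry a factor $\mu_{\rm F}^{2\epsilon}/S_\epsilon$, with $S_\epsilon=(4\pi)^\epsilon/\Gamma(1-\epsilon)$, so that $\overline{\rm MS}$ counterterms are pure poles.

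To all orders in QCD, and up to a phase,

$$
\mathcal M=\frac es\,T_\mu\,\langle X|J^\mu|0\rangle,\qquad
{\rm d}\Phi_{CX}={\rm d}\Phi_{C\gamma^*}\,\frac{{\rm d}s}{2\pi}\,{\rm d}\Phi_X .
\tag{2.1}
$$

Here $J^\mu$ is the electromagnetic quark current and $T_\mu$ is the amplitude for $ab\to C\gamma^*$.

Let $n$ be the light-like vector pointing opposite to $\vec k$. In the rest frame of $X$ we write $n\propto(1,-\hat e)$. A particle with rest-frame momentum $(E_i,\vec p_i)$ carries the fraction

$$
z_i=\frac{n\cdot p_i}{n\cdot k}=\frac{E_i+\vec p_i\cdot\hat e}{\sqrt s},
\tag{2.2}
$$

which becomes its laboratory energy fraction in the collinear limit.

The conserved current can be expanded in the polarization vectors transverse to $\hat e$ and the vector $\varepsilon_\parallel=k/\sqrt s-\sqrt s\,n/(n\cdot k)$. Gauge invariance makes $k\cdot T$ vanish at $s=0$. Hence $\varepsilon_\parallel\cdot T$ is suppressed by $\sqrt s/Q$, where $Q$ is the smallest scale of the hard process. At leading power we may drop this term and put $T_\mu$ on shell.

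For any weight $\Theta(X)$, the region $s<\Delta s\ll Q^2$ then contributes ${\rm d}\sigma_{ab\to C\gamma}\,F_\Theta(\Delta s)$, with

$$
F_\Theta(\Delta s)=\frac{\alpha}{2\pi}\int_0^{\Delta s}\frac{{\rm d}s}{s}\left(\frac{\mu_{\rm F}^2}{s}\right)^{\epsilon}\mathcal R_\Theta(s),\qquad
\mathcal R_\Theta=\frac{4\pi}{S_\epsilon s^{1-\epsilon}}\,\rho^{ij}W_\Theta^{ij},
\tag{2.3}
$$

$$
W_\Theta^{ij}=\sum_X\int{\rm d}\Phi_X\,\Theta(X)\,\langle0|J^i|X\rangle\langle X|J^j|0\rangle .
\tag{2.4}
$$

The density matrix $\rho^{ij}$ of the real photon has unit trace and is transverse to $\hat e$. If $\Theta$ is invariant under rotations and reflections that fix $\hat e$, it can be replaced by $(\delta^{ij}-\hat e^i\hat e^j)/(2-2\epsilon)$.

The lepton tensor of unpolarized massless $e^\pm$ beams along $\hat e$ is also proportional to $\delta^{ij}-\hat e^i\hat e^j$. The normalization follows from $\Theta=1$, for which $W^{ij}=\delta^{ij}sR(s)/(6\pi)$ in four dimensions. Therefore

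$$
F_\Theta(\Delta s)=\frac{\alpha}{3\pi}\int_0^{\Delta s}\frac{{\rm d}s}{s}\,\frac{1}{\sigma_{\rm pt}(s)}\int{\rm d}\sigma_{e^+e^-\to\gamma^*\to X}(s)\,\Theta(X),\qquad
\sigma_{\rm pt}=\frac{4\pi\alpha^2}{3s},
\tag{2.5}
$$

where $\hat e$ is identified with the beam axis. This holds with exact hadron masses. It covers, for instance, multiplicities, charged momentum fractions and joint distributions of several $z_i$.

Suppose now that the measurement selects one rest-frame direction $\hat t$. Rotational invariance and parity allow only two tensor structures:

$$
{\rm d}W^{ij}=W_0\left[R_T\,\frac{\delta^{ij}-\hat t^i\hat t^j}{2-2\epsilon}+R_L\,\hat t^i\hat t^j\right]\frac{{\rm d}\Omega_{\hat t}}{\Omega}.
\tag{2.6}
$$

Here $\Omega$ is the full solid angle, and $W_0$ is the Born value of $W^{ii}$ for a massless fermion of unit charge,

$$
W_0=\frac{(1-\epsilon)S_\epsilon B\,s^{1-\epsilon}}{2\pi},\qquad
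B=\int_0^1{\rm d}y\,(y\bar y)^{-\epsilon}=\frac{\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)} .
\tag{2.7}
$$

For a non-negative weight the matrix (2.6) is positive semidefinite, so $R_T,R_L\ge0$.

Set $y=(1+\hat t\cdot\hat e)/2$. After azimuthal integration, ${\rm d}\Omega_{\hat t}/\Omega=(y\bar y)^{-\epsilon}{\rm d}y/B$. Using $1-(\hat t\cdot\hat e)^2=4y\bar y$ in (2.3) gives

$$
\frac{{\rm d}\mathcal R}{{\rm d}y}=\kappa_TR_T+\kappa_LR_L,\qquad
\kappa_T=(y\bar y)^{-\epsilon}\left(1-\frac{2y\bar y}{1-\epsilon}\right),\qquad
\kappa_L=4(y\bar y)^{1-\epsilon}.
\tag{2.8}
$$

A superscript $(n)$ will denote the coefficient of $\epsilon^n$. With $w=y\bar y$, $\ell=\ln w$ and $P=y^2+\bar y^2=1-2w$,

$$
\begin{aligned}
&\kappa_T^{(0)}=P,\qquad \kappa_T^{(1)}=-P\ell-2w,\qquad \kappa_T^{(2)}=\tfrac12P\ell^2+2w\ell-2w,\\
&\kappa_L^{(0)}=4w,\qquad \kappa_L^{(1)}=-4w\ell .
\end{aligned}
\tag{2.9}
$$

We use $w$, $\ell$ and $P$ also with argument $z$. Two measurements are of interest.

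**Jets.** Beyond two massless partons, the sharing variable $z$ needs a definition. We choose the energy flow in the rest frame,

$$
\Theta_z=\sum_{i\in X}\frac{E_i}{\sqrt s}\,\delta\!\left(z-\frac{1+\hat p_i\cdot\hat e}{2}\right).
\tag{2.10}
$$

This weight is infrared and collinear safe and integrates to one. For a massless $q\bar q$ pair it gives the variable of Ref. [1], symmetrized between quark and antiquark. The corresponding $R_{T,L}(s)$ are the usual transverse and longitudinal cross sections [10] in units of $\sigma_{\rm pt}$, and $R_T+R_L=R$. In four dimensions,

$$
F(z,\Delta s)=\tfrac32P\,F_T(\Delta s)+6w\,F_L(\Delta s),\qquad
F_{T,L}(\Delta s)=\frac{\alpha}{3\pi}\int_0^{\Delta s}\frac{{\rm d}s}{s}\,R_{T,L}(s).
\tag{2.11}
$$

Any other rest-frame axis, such as the thrust axis, gives the same form with a different division of $R$ into $R_T$ and $R_L$.

**Identified hadrons.** For $\Theta=\sum_{i\in h}\delta(z-z_i)$ we apply (2.6) with $\hat t=\hat p_h$ at fixed $x=2E_h/\sqrt s$. This defines the one-hadron structure functions $R^h_{T,L}(x,s)$. With the velocity $v=\sqrt{1-4m_h^2/(x^2s)}$, Eq. (2.2) reads $z=x[1+v(2y-1)]/2$. Hence

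$$
\mathcal R_h(z,s)=\int_{x>z+m_h^2/(zs)}\frac{{\rm d}x}{xv}\Big[\kappa_T(y)R_T^h(x,s)+\kappa_L(y)R_L^h(x,s)\Big],\qquad
y=\frac12+\frac{2z-x}{2xv}.
\tag{2.12}
$$

For $m_h^2/s\to0$ this is the Mellin convolution $\kappa_T\otimes R^h_T+\kappa_L\otimes R^h_L$.

## 3 Photon transitions $\gamma^*\to$ hadrons—translation to the $\overline{\rm MS}$ scheme

### 3.1 Recursion to all orders

Following Ref. [1], the bare conversion function is the difference between the true low-virtuality contribution and the one found in massless perturbation theory,

$$
D^{\rm bare}=F(\Delta s)-F^{\rm pert}(\Delta s).
\tag{3.1}
$$

The second term is (2.3) with $\mathcal R$ replaced by its leading-power form. The difference is thus independent of $\Delta s$ for $\Delta s\gg m_{\rm had}^2$, and we may choose $\Delta s=\mu_{\rm F}^2$.

With $a_{\rm s}=\alpha_{\rm s}/(2\pi)$, the leading-power form is

$$
\mathcal R^{\rm pert}(s)=K\big(a_{\rm s}(s),\epsilon\big)\,d(s),\qquad K=\sum_{n\ge0}a_{\rm s}^nK_n(\epsilon),
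\tag{3.2}
$$

where each $K_n$ is regular at $\epsilon=0$, and

$$
\frac{{\rm d}a_{\rm s}}{{\rm d}\ln s}=-\epsilon a_{\rm s}-\sum_{i\ge0}\beta_ia_{\rm s}^{i+2},\qquad
\frac{{\rm d}\,d}{{\rm d}\ln s}=\mathbf P\,d,\qquad
\mathbf P=\sum_{i\ge0}a_{\rm s}^{i+1}\mathbf P_i .
\tag{3.3}
$$

For identified hadrons, $d$ is the column of $\overline{\rm MS}$ parton fragmentation functions $D_{j\to h}$, and $\mathbf P$ is the timelike splitting matrix. The row $K$ consists of the $D$-dimensional coefficient functions convoluted with $\kappa_{T,L}$, and all products are convolutions. For jets, $d=1$ and $\mathbf P=0$.

On power series $t(a_{\rm s},\epsilon)$ define the operator $\mathcal L$ by

$$
\frac{{\rm d}}{{\rm d}\ln s}\Big[s^{-\epsilon}\,t\big(a_{\rm s}(s),\epsilon\big)\,d(s)\Big]=-s^{-\epsilon}\,(\mathcal Lt)\,d(s).
\tag{3.4}
$$

By (3.3), its components are

$$
(\mathcal Lt)_n=(n+1)\,\epsilon\,t_n-\sum_{l=0}^{n-1}t_l\,\big(\mathbf P_{n-1-l}-l\beta_{n-1-l}\big).
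\tag{3.5}
$$

There is a unique decomposition

$$
K=G+\mathcal LY
\tag{3.6}
$$

with $G$ independent of $\epsilon$ and $Y$ regular at $\epsilon=0$. Indeed, at order $n$ this equation says $G_n+(n+1)\epsilon Y_n=U_n$, where

$$
U_n(\epsilon)=K_n(\epsilon)+\sum_{l=0}^{n-1}Y_l(\epsilon)\big(\mathbf P_{n-1-l}-l\beta_{n-1-l}\big).
\tag{3.7}
$$

By induction $U_n$ is regular, so the only solution is

$$
G_n=U_n(0),\qquad Y_n(\epsilon)=\frac{U_n(\epsilon)-U_n(0)}{(n+1)\,\epsilon}.
\tag{3.8}
$$

Next let $Z$ solve $\mathcal LZ=G$. Since $G$ does not depend on $\epsilon$, induction in (3.5) shows that $Z$ contains only negative powers of $\epsilon$:

$$
Z=\frac{G_0}{\epsilon}+a_{\rm s}\left(\frac{G_0\mathbf P_0}{2\epsilon^2}+\frac{G_1}{2\epsilon}\right)+\dots
\tag{3.9}
$$

Now $K=\mathcal L(Z+Y)$, so by (3.4) the integrand of $F^{\rm pert}$ is a total derivative. At each order in $a_{\rm s}(\mu_{\rm F}^2)$, both $a_{\rm s}(s)$ and $d(s)$ are polynomials in $(\mu_{\rm F}^2/s)^\epsilon$. The boundary term at $s=0$ therefore vanishes for $\epsilon<0$, and

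$$
D^{\rm bare}=F(\mu_{\rm F}^2)+\frac{\alpha}{2\pi}\,(Z+Y)\,d(\mu_{\rm F}^2).
\tag{3.10}
$$

The first term is finite because of the hadronic threshold. The term with $Z$ consists of pure poles multiplying renormalized quantities, so it is the $\overline{\rm MS}$ counterterm. Removing it and letting $\epsilon\to0$, we find to all orders in $\alpha_{\rm s}$

$$
\boxed{\;D(\mu_{\rm F})=F(\mu_{\rm F}^2)+\frac{\alpha}{2\pi}\,Y\big(a_{\rm s}(\mu_{\rm F}^2),0\big)\,d(\mu_{\rm F}^2).\;}
\tag{3.11}
$$

Differentiating and using (3.6) at $\epsilon=0$ gives

$$
\frac{{\rm d}D}{{\rm d}\ln\mu_{\rm F}^2}=\frac{\alpha}{2\pi}\,G\,d .
\tag{3.12}
$$

Thus $G$ is the timelike splitting kernel of the photon. Both $G_n$ and $Y_n$ are $(n+1)$-loop quantities, but they require only $n$-loop annihilation cross sections.

### 3.2 One-loop input

The one-loop coefficient functions are known at $\epsilon=0$ [10]. We need one more order in $\epsilon$.

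For $\gamma^*\to q(p_1)\bar q(p_2)g(p_3)$, let $s_{ij}=2p_i\cdot p_j=s\,y_{ij}$ and $x_i=2E_i/\sqrt s$. At $\mu_{\rm F}^2=s$, the real-emission rate relative to the $D$-dimensional Born rate is

$$
a_{\rm s}C_F\,(y_{12}y_{13}y_{23})^{-\epsilon}A\,{\rm d}y_{13}\,{\rm d}y_{23},\qquad
A=\frac{2y_{12}}{y_{13}y_{23}}+(1-\epsilon)\left(\frac{y_{13}}{y_{23}}+\frac{y_{23}}{y_{13}}\right)-2\epsilon .
\tag{3.13}
$$

The longitudinal part for parton $i$ follows by contracting the current with $p_i^\mu/E_i$. Without coupling and colour factors, the contractions with $p_1$ and $p_3$ leave

$$
\frac{\bar u_1\not{\varepsilon}\not{p}_3\not{p}_1v_2}{s_{13}}
\qquad\text{and}\qquad
2\left(\frac{\varepsilon\cdot p_1}{s_{13}}-\frac{\varepsilon\cdot p_2}{s_{23}}\right)\bar u_1\not{p}_3v_2 .
$$

Their spin-summed squares are $4(1-\epsilon)s_{12}$ and $8s_{12}$. Dividing by $E_i^2$ and by the Born value $4(1-\epsilon)s$ gives $2A_L/s$, where $A_L$ replaces $A$ in (3.13):

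$$
A_{L,q}=\frac{2y_{12}}{x_1^2},\qquad A_{L,g}=\frac{4y_{12}}{(1-\epsilon)x_3^2}.
\tag{3.14}
$$

For the quark spectrum we substitute $(y_{23},y_{13},y_{12})=(\bar x,xu,x\bar u)$, and for the gluon spectrum $(y_{12},y_{13},y_{23})=(\bar x,xu,x\bar u)$. With the normalized weight $(u\bar u)^{-\epsilon}/B$, the required averages are $\langle u\rangle=1/2$ and $\langle1/u\rangle=-(1-2\epsilon)/\epsilon$. Writing $L_x=\ln(x^2\bar x)$, we obtain for $x<1$

$$
\begin{aligned}
c_q&=C_FB\,{\rm e}^{-\epsilon L_x}\left[(1-\epsilon)\left(-\frac{2x}{\epsilon\bar x}+\frac{x^2}{2\bar x}-\frac{1-2\epsilon}{\epsilon}\,\bar x\right)-2\epsilon x\right],\\
c_g&=C_FB\,{\rm e}^{-\epsilon L_x}\left[-\frac{2(1-2\epsilon)}{\epsilon}\,\frac{2\bar x+(1-\epsilon)x^2}{x}-2x\right],\\
c_{L,q}&=C_FB\,{\rm e}^{-\epsilon L_x},\qquad
c_{L,g}=C_FB\,{\rm e}^{-\epsilon L_x}\,\frac{4\bar x}{(1-\epsilon)x}.
\end{aligned}
\tag{3.15}
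$$

Functions without the label $L$ denote the sum of the transverse and longitudinal parts.

Integrating $c_q$ with Euler beta functions and adding the one-loop quark form factor gives $R=R_0(1+a_{\rm s}r)$, with

$$
\begin{aligned}
\frac{r}{C_F}&=\frac{\Gamma(1-\epsilon)^3}{\Gamma(1-3\epsilon)}\,\frac{4-12\epsilon+10\epsilon^2-4\epsilon^3}{\epsilon^2(1-3\epsilon)(2-3\epsilon)}
-\pi\epsilon\cot(\pi\epsilon)\,B\,\frac{2-\epsilon+2\epsilon^2}{\epsilon^2}\\
&=\frac32+\left(\frac{45}{4}-12\zeta_3\right)\epsilon+\mathcal O(\epsilon^2).
\end{aligned}
\tag{3.16}
$$

Every event at this order contains exactly one quark. The full quark spectrum is therefore $[c_q]_++r\,\delta(\bar x)$.

The poles of the two spectra are $-\mathcal P_j/\epsilon$, with

$$
\mathcal P_q=C_F[p_q]_+,\qquad \mathcal P_g=2C_Fp_g,\qquad p_q=\frac{1+x^2}{\bar x},\qquad p_g=\frac{1+\bar x^2}{x}.
\tag{3.17}
$$

We subtract them and use $(1-2\epsilon)B=1-\zeta_2\epsilon^2+\mathcal O(\epsilon^3)$. The $\overline{\rm MS}$ coefficient functions are

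$$
\begin{aligned}
C_q^{(0)}&=C_F\big[p_qL_x+u_0\big]_++r^{(0)}\delta(\bar x),\\
C_q^{(1)}&=C_F\big[p_q\big(\zeta_2-\tfrac12L_x^2\big)-u_0L_x+u_1\big]_++r^{(1)}\delta(\bar x),\\
C_g^{(0)}&=2C_Fp_gL_x,\qquad C_g^{(1)}=C_F\big[p_g(2\zeta_2-L_x^2)-4x\big],\\
C_{L,q}^{(0)}&=C_F,\qquad C_{L,q}^{(1)}=C_F(2-L_x),\\
C_{L,g}^{(0)}&=4C_F\frac{\bar x}{x},\qquad C_{L,g}^{(1)}=4C_F\frac{\bar x}{x}(3-L_x),
\end{aligned}
\tag{3.18}
$$

where

$$
u_0=-\frac{3}{2\bar x}+\frac{5-3x}{2},\qquad u_1=-\frac{7}{2\bar x}+\frac{7-5x}{2}.
$$

For the energy flow (2.10) we have $R_L=R_0a_{\rm s}r_L$. Since $\int_0^1{\rm d}x\,xL_x=-5/4$ and $\int_0^1{\rm d}x\,\bar xL_x=-7/4$,

$$
r_L=\frac12\int_0^1{\rm d}x\,x\,(2c_{L,q}+c_{L,g})=C_F\left(\frac32+\frac{35}{4}\epsilon\right)+\mathcal O(\epsilon^2).
\tag{3.19}
$$

## 4 The functions $D_{\gamma\to\rm jet}$ and $D_{\gamma\to h}$

### 4.1 The integral over $z$

Let $\Pi(s)=\Sigma^{\gamma\gamma}_{\rm T}(s)/s$ be the hadronic vacuum polarization, so that $\Delta\alpha^{(5)}_{\rm had}(s)=\Pi(0)-{\rm Re}\,\Pi(s)$. For $\Theta=1$, unitarity turns the integrand of (2.3) into ${\rm Im}\,\Pi(s)/(\pi s)$.

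Continue (3.1) to $\epsilon>0$ and let $\Delta s\to\infty$. Each order of $F^{\rm pert}$ is a sum of powers $(\Delta s)^{-k\epsilon}$ with $k\ge1$ and tends to zero. What remains is the unsubtracted dispersion integral for the bare $\Pi(0)$. Denoting minimal subtraction by a hat, we obtain to all orders in $\alpha_{\rm s}$

$$
\bar D(\mu_{\rm F})=\hat\Pi(0;\mu_{\rm F})=\Delta\alpha^{(5)}_{\rm had}(M_Z^2)+{\rm Re}\,\hat\Pi(M_Z^2;\mu_{\rm F}).
\tag{4.1}
$$

The integrated conversion function is thus exactly the hadronic shift of the $\overline{\rm MS}$ electromagnetic coupling [8], and known results for that quantity apply.

Set $\eta=\alpha_{\rm s}(\mu_{\rm F}^2)/\pi$ and $L=\ln[\mu_{\rm F}^2/(-s)]$. For five massless flavours, the four-loop result of Ref. [7] reads

$$
\begin{aligned}
\frac{3\pi}{\alpha R_0}\hat\Pi={}&\tfrac53+L+\eta\,(c_1+L)+\eta^2\big(c_2+d_2L+\tfrac12b_0L^2\big)\\
&+\eta^3\Big[c_3+d_3L+\big(\tfrac12b_1+b_0d_2\big)L^2+\tfrac13b_0^2L^3\Big].
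\end{aligned}
\tag{4.2}
$$

The constants are $c_1=55/12-4\zeta_3$, $c_2\simeq0.216$, $c_3\simeq3.4$, $d_2\simeq1.409$, $b_0=23/12$ and $b_1=29/12$. At $s=\mu_{\rm F}^2=M_Z^2$ we have $L={\rm i}\pi$, so odd powers of $L$, including the $d_3$ term, drop out of the real part:

$$
\bar D(M_Z)=\Delta\alpha^{(5)}_{\rm had}(M_Z^2)+\frac{11\alpha}{9\pi}\left[\frac53-0.2249\,\eta-9.242\,\eta^2-35.2\,\eta^3+\mathcal O(\eta^4)\right].
\tag{4.3}
$$

For $\alpha=\alpha(0)$ and $\alpha_{\rm s}(M_Z^2)=0.118$, the QCD terms shift (1.1) by $-0.66\times10^{-4}$. This slightly exceeds the uncertainty of the lattice result $\Delta\alpha^{(5)}_{\rm had}(M_Z^2)=278.21(34)(35)\times10^{-4}$ [11], which gives $\bar D(M_Z)=324.9(5)\times10^{-4}$. Other scales follow from the five-loop anomalous dimension of Ref. [7].

### 4.2 The dependence on $z$

For jets, $K_0=R_0\kappa_T$ and $K_1=R_0[\kappa_T(r-r_L)+\kappa_Lr_L]$. Inserting (2.9), (3.16) and (3.19) into (3.8) gives, at $\epsilon=0$,

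$$
\begin{aligned}
G&=R_0\big[P+6a_{\rm s}C_Fw\big]+\mathcal O(a_{\rm s}^2),\\
Y&=R_0\Big\{-P\ell-2w+a_{\rm s}C_F\Big[\big(\tfrac54-6\zeta_3\big)P+\big(\tfrac{35}{2}-3\ell\big)w\Big]\Big\}+\mathcal O(a_{\rm s}^2).
\end{aligned}
\tag{4.4}
$$

We insert (2.11) into (3.11) and eliminate $F_T$ in favour of $\bar D$. The result is

$$
\boxed{\;D_{\gamma\to\rm jet}(z,\mu_{\rm F})=\frac32\big(z^2+\bar z^2\big)\,\bar D(\mu_{\rm F})+\frac32\big(6z\bar z-1\big)\,F_L(\mu_{\rm F}^2)+\frac{\alpha}{2\pi}\,V(z).\;}
\tag{4.5}
$$

It holds to all orders in $\alpha_{\rm s}$, with the purely perturbative function $V=Y-\frac32P\int_0^1{\rm d}z\,Y$. Using $\int_0^1{\rm d}z\,P\ell=-13/9$ and $\int_0^1{\rm d}z\,w\ell=-5/18$, we find

$$
V(z)=R_0\left\{-P\left(\ell+\frac53\right)-2w+\frac{\alpha_{\rm s}C_F}{2\pi}\left[\left(\frac{35}{2}-3\ell\right)w-\frac{45}{8}P\right]\right\}+\mathcal O(\alpha_{\rm s}^2).
\tag{4.6}
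$$

Apart from $\Delta\alpha^{(5)}_{\rm had}$, the only non-perturbative input is the measurable number $F_L$ of (2.11). It is needed at one scale only, since its evolution is perturbative.

At lowest order in the matching, the function left open in Ref. [1] is therefore

$$
g(z)=\frac{6w-1}{2}\Big[3F_L-\Delta\alpha^{(5)}_{\rm had}(M_Z^2)\Big]-\frac{\alpha R_0}{2\pi}\left[P\left(\ell+\frac53\right)+2w\right].
\tag{4.7}
$$

No value of $F_L$ makes it vanish. The choice $g=0$ gives the correct integral, as intended in Ref. [1]. Used differentially, however, it leaves a term $\frac{\alpha R_0}{2\pi}P\ell$ in the low-virtuality cross section, which then turns negative near the endpoints. Equation (4.7) cancels this logarithm and restores the non-negative distribution (2.11).

### 4.3 Identified hadrons

Equations (2.12) and (3.11) give, at fixed $0<z<1$,

$$
\boxed{\;
\begin{aligned}
D_{\gamma\to h}(z,\mu_{\rm F})=\frac{\alpha}{2\pi}\bigg\{&\int_0^{\mu_{\rm F}^2}\frac{{\rm d}s}{s}\int\frac{{\rm d}x}{xv}\Big[(y^2+\bar y^2)R_T^h(x,s)+4y\bar y\,R_L^h(x,s)\Big]\\
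&+N_{\rm c}\sum_qQ_q^2\Big[Y_q\otimes\big(D_{q\to h}+D_{\bar q\to h}\big)+Y_g\otimes D_{g\to h}\Big]\bigg\}.
\end{aligned}\;}
\tag{4.8}
$$

Here $y$, $v$ and the range of $x$ are those of (2.12). The first line contains all orders of QCD. The second is written through $\mathcal O(\alpha_{\rm s})$, with fragmentation functions at the scale $\mu_{\rm F}$ and

$$
Y_q=\kappa_T^{(1)}+a_{\rm s}Y_{1,q},\qquad Y_g=a_{\rm s}Y_{1,g}.
\tag{4.9}
$$

In the recursion, the quark entry of $Y_0(\epsilon)$ is $\kappa_T^{(1)}+\epsilon\kappa_T^{(2)}+\dots$, and the gluon entry is zero. With $C_{T,j}=C_j-C_{L,j}$ for $j=q,g$, Eqs. (3.7) and (3.8) yield

$$
G_{1,j}=\sum_{I=T,L}\kappa_I^{(0)}\otimes C_{I,j}^{(0)}+\kappa_T^{(1)}\otimes\mathcal P_j,
\tag{4.10}
$$

$$
Y_{1,j}=\frac12\sum_{I=T,L}\Big[\kappa_I^{(0)}\otimes C_{I,j}^{(1)}+\kappa_I^{(1)}\otimes C_{I,j}^{(0)}\Big]+\frac12\,\kappa_T^{(2)}\otimes\mathcal P_j .
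\tag{4.11}
$$

All functions in these convolutions are listed in (2.9), (3.17) and (3.18). The photon-to-hadron fragmentation function is thus fixed by one-hadron spectra in $e^+e^-$ annihilation and by the ordinary parton fragmentation functions. It needs no initial condition of its own.

### 4.4 Checks

**Massive fermions.** For a pointlike fermion of mass $m$ and unit charge, $R_T^f=v\,\delta(\bar x)$ and $R_L^f=(2m^2/s)\,v\,\delta(\bar x)$. At $x=1$ we have $v^2y\bar y=z\bar z-m^2/s$, so (2.12) becomes $\mathcal R_f=P(z)+2m^2/s$ for $s>m^2/(z\bar z)$. Up to power corrections, the $s$ integral in (4.8) equals $P\ln(\mu_{\rm F}^2z\bar z/m^2)+2z\bar z$. This is the mass-regularized result of Ref. [1]. Adding $\kappa_T^{(1)}$ gives the familiar $D_{\gamma\to f}=\frac{\alpha}{2\pi}P\ln(\mu_{\rm F}^2/m^2)$.

**Two-loop vacuum polarization.** Integrating (4.4) with $C_F=4/3$ gives

$$
\frac{\alpha}{2\pi}\int_0^1{\rm d}z\,Y=\frac{\alpha R_0}{3\pi}\left[\frac53+\frac{\alpha_{\rm s}}{\pi}\left(\frac{55}{12}-4\zeta_3\right)\right].
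\tag{4.12}
$$

Through this order $R$ is constant at large $s$, so $F_T+F_L$ at $\Delta s=M_Z^2$ equals $\Delta\alpha^{(5)}_{\rm had}(M_Z^2)$. Our one-loop input therefore reproduces the two-loop constant $c_1$ of (4.2), which was not used in deriving it.

**Momentum conservation.** The spectra must satisfy $\int_0^1{\rm d}x\,x\,C_g=2\int_0^1{\rm d}x\,\bar x\,C_q$. With (3.18), the two sides separately equal

$$
C_F\left[-\frac{26}{3}+\left(8\zeta_2-\frac{85}{3}\right)\epsilon\right].
\tag{4.13}
$$

Since $\kappa_T$ and $\kappa_L$ have the same second moment, it follows that $\sum_h\int_0^1{\rm d}z\,z\,D_{\gamma\to h}=\bar D$ at this order.

**Two-loop splitting kernel.** Take moments $f(N)=\int_0^1{\rm d}x\,x^{N-1}f(x)$ of (4.10) for $j=g$. The harmonic sums cancel, leaving

$$
\begin{aligned}
\frac{G_{1,g}(N)}{C_F}={}&2P(N)\left[\frac4{N^2}-\frac4{(N-1)^2}-\frac3{(N+1)^2}\right]+\frac{16}{(N-1)N(N+1)(N+2)}\\
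&+2p_g(N)\left[\frac1{N^2}-\frac4{(N+1)^2}+\frac4{(N+2)^2}\right].
\end{aligned}
\tag{4.14}
$$

Partial fractions give

$$
\frac{G_{1,g}(x)}{C_F}=\frac{92}{9x}-4+12x-\frac{164}{9}x^2+\left(\frac{16}{3x}+10+14x+\frac{16}{3}x^2\right)\ln x+2(1+x)\ln^2x .
\tag{4.15}
$$

This is the coefficient of $C_FT_Fn_f$ in the two-loop timelike gluon-to-gluon kernel at $x<1$ [12], as required when the parent gluon is replaced by a photon.

## 5 An example: conversion into low-mass jets

We apply (2.11) with $\sqrt{\Delta s}=1.937$ GeV, where the compilation of Ref. [13] resolves the cross section into exclusive channels. Equation (2.11) involves no expansion in $m_{\rm had}^2/\Delta s$, so it is valid at this scale. Pions, kaons and $\eta$ mesons count as final particles in (2.10).

For the largest channels, symmetry fixes the division into $R_T$ and $R_L$ [6].

- For two pseudoscalars, the rest-frame current is parallel to their momenta, so $R_T=0$.
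- For three pseudoscalars, parity makes the current proportional to $\vec p_1\times\vec p_2$. It is orthogonal to every final momentum, so $R_L=0$.
- For a pseudoscalar and a photon, the current is proportional to $\vec\varepsilon^{\,*}\times\vec p$, so again $R_L=0$.

The contribution of a channel to $F=F_T+F_L$ equals its contribution to $\Delta\alpha^{(5)}_{\rm had}(M_Z^2)$, up to a relative difference of at most $\Delta s/M_Z^2<0.05\%$. Adding the entries of Table 1 of Ref. [13], which include small final-state radiation effects, gives:

| Channels | Type | Contribution to $10^4F$ |
|---|---|---|
| $\pi^+\pi^-$, $K^+K^-$, $K_SK_L$ | longitudinal | 39.4 |
| $\pi^+\pi^-\pi^0$, $K\bar K\pi$, $\eta\pi^+\pi^-$, $\pi^0\gamma$, $\eta\gamma$ | transverse | 6.4 |
| all others | not used | 12.0 |
| total (summed before rounding) | | 57.9 |

For the third row we use only $R_{T,L}\ge0$. The longitudinal fraction $f=F_L/F$ then satisfies

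$$
0.68\le f\le0.89 .
\tag{5.1}
$$

The quoted experimental errors move these limits by less than 0.01. A 5% change in the two-pion cross section would move them by about 0.01 at most.

The normalized distribution is

$$
\frac{F(z,\Delta s)}{F}=\frac32(1-f)+3(3f-1)\,z\bar z .
\tag{5.2}
$$

Massless quarks have $f=0$ and a minimum at $z=1/2$, and a flat distribution has $f=1/3$. The data exclude both. They require a maximum at $z=1/2$ that is at least 2.6 times the endpoint value.

The same number fixes the spin correlation. Let the hard process produce a photon with degree of linear polarization $\xi$, and let $\phi$ be the azimuth of $\hat t$ measured from the polarization direction. Then $\rho^{ij}\hat t^i\hat t^j=2z\bar z(1+\xi\cos2\phi)$, and (2.6) gives

$$
2\pi\,\frac{{\rm d}F(z,\Delta s)}{{\rm d}\phi}=F(z,\Delta s)+3z\bar z\,(2F_L-F_T)\,\xi\cos2\phi .
\tag{5.3}
$$

After integration over $z$, the distribution is proportional to $1+\frac12(3f-1)\,\xi\cos2\phi$. The coefficient $\frac12(3f-1)$ is $-0.5$ for massless quarks, whereas (5.1) places it between $+0.52$ and $+0.83$.

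The dominant channel also illustrates the result for identified hadrons. In terms of the pion form factor, $R_L^{\pi^+}=\frac14v^3|F_\pi(s)|^2\delta(\bar x)$, and its contribution to (4.8) is

$$
D_{\gamma\to\pi^+}(z,\mu_{\rm F})\Big|_{\pi^+\pi^-}=\frac{\alpha}{2\pi}\int_{m_\pi^2/(z\bar z)}^{\mu_{\rm F}^2}\frac{{\rm d}s}{s}\left(z\bar z-\frac{m_\pi^2}{s}\right)|F_\pi(s)|^2 .
\tag{5.4}
$$

## 6 Conclusion

The conversion of a low-virtuality photon into hadrons is determined by $e^+e^-$ annihilation at the differential level. Equations (2.5) and (3.11) express this to all orders in $\alpha_{\rm s}$. For jets, they reduce the previously unknown shape of the conversion function to the single measurable number $F_L$. We have given the matching through $\mathcal O(\alpha\alpha_{\rm s})$ for the shape and for identified hadrons, and through $\mathcal O(\alpha\alpha_{\rm s}^3)$ for the integral.

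For inclusive jet cross sections the numerical change is small, about $-0.2\%$ of the conversion contribution at $\mu_{\rm F}=M_Z$. Observables that resolve a conversion jet are affected much more: at low masses, both the curvature of the $z$ distribution and the azimuthal correlation have the opposite sign to the partonic result.

We have bounded $F_L$ only below 1.937 GeV. Its value at electroweak scales also requires the longitudinal cross section through the charm and bottom thresholds, which can be measured at existing $e^+e^-$ colliders from the polar-angle distribution of the hadronic energy.

## References

[1] A. Denner, S. Dittmaier, M. Pellen and C. Schwan, Phys. Lett. B 798 (2019) 134951, arXiv:1907.02366.

[2] A. Denner and S. Dittmaier, Phys. Rept. 864 (2020) 1, arXiv:1912.06823; S. Dittmaier, arXiv:2604.27995.

[3] A. Denner, D. Lombardi, S. Lopez Portillo Chavez, M. Pellen and G. Pelliccioli, arXiv:2602.19842; see also *Complete NLO corrections to off-shell $t\bar t$ production in the $\ell+j$ decay channel*, arXiv:2512.18391.

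[4] A. V. Manohar, P. Nason, G. P. Salam and G. Zanderighi, Phys. Rev. Lett. 117 (2016) 242002; JHEP 12 (2017) 046, arXiv:1708.01256.

[5] C. L. Basham, L. S. Brown, S. D. Ellis and S. T. Love, Phys. Rev. D 17 (1978) 2298; D. M. Hofman and J. Maldacena, JHEP 05 (2008) 012.

[6] M. Riembau and M. Son, *Flow between extremal one-point energy correlators in QCD*, arXiv:2509.02669.

[7] P. A. Baikov, K. G. Chetyrkin, J. H. Kühn and J. Rittinger, JHEP 07 (2012) 017, arXiv:1206.1284.

[8] J. Erler, Phys. Rev. D 59 (1999) 054008, hep-ph/9803453.

[9] J. C. Collins, D. E. Soper and G. Sterman, *Factorization of hard processes in QCD*, hep-ph/0409313.

[10] G. Altarelli, R. K. Ellis, G. Martinelli and S.-Y. Pi, Nucl. Phys. B 160 (1979) 301; P. Nason and B. R. Webber, Nucl. Phys. B 421 (1994) 473.

[11] A. Conigli et al., *Running of the electroweak gauge couplings from first principles*, arXiv:2607.03370.

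[12] W. Furmanski and R. Petronzio, Phys. Lett. B 97 (1980) 437; R. K. Ellis, W. J. Stirling and B. R. Webber, *QCD and Collider Physics* (Cambridge University Press, 1996), Chapter 6.

[13] A. Keshavarzi, D. Nomura and T. Teubner, Phys. Rev. D 101 (2020) 014029, arXiv:1911.00367.
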